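# The sharp order in the Akemann–Weaver Lyapunov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_i$ be positive operators with $\sum_iT_i\le I$, $\|T_i\|\le\varepsilon$ and $\operatorname{tr}T_i\le\tau$. Bownik proved that every sum $\sum t_iT_i$ with $0\le t_i\le1$ is within $2\sqrt\tau$ of a subset sum. We show that the worst-case error has order exactly $\min\{1,\sqrt{\varepsilon\log(2+\tau)}\}$ for all $0<\varepsilon\le\min\{1,\tau\}$. This follows from a sharp dimension-free discrepancy bound for arbitrary Hermitian matrices. By a separate argument, we also improve $2\sqrt\tau$ to $\sqrt{2\tau}$.

## 1. Introduction

We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm.

Let $(T_i)$ be a countable family of positive operators on a separable Hilbert space, with
$$\sum_iT_i\le I,\qquad \|T_i\|\le\varepsilon,\qquad \operatorname{tr}T_i\le\tau. \tag{1}$$
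We may assume $0<\varepsilon\le\min\{1,\tau\}$. Given $t_i\in[0,1]$, the problem is to find an index set $J$ with small error
$$\operatorname{err}(J)=\Big\|\sum_{i\in J}T_i-\sum_it_iT_i\Big\|.$$

### Previous results

**Rank one.** Building on Marcus, Spielman and Srivastava [MSS], Akemann and Weaver [AW] obtained error $O(\tau^{1/8})$. Kyng, Luh and Song [KLS] improved this to $2\sqrt\tau$, and Xie, Xu and Zhu [XXZ] to $\frac32\sqrt\tau$.

**Arbitrary rank.** Bownik [B] proved the Akemann–Weaver conjecture, with error $2\sqrt\tau$. In the special case $t_i\equiv\frac12$, he obtained $\sqrt{2\tau}+\tau$. The strongest later bounds that I know are the following, all stated for matrices.

* Jadbabaie, Saberi and Sra [JSS] obtain $1.69\sqrt\tau$, in polynomial time.
* Kathuria [K2] obtains $O(\sqrt{\varepsilon\log(2r)})$ when all ranks are at most $r$. His theorem is stated for $t_i\equiv\frac12$ and $\sum T_i=I$.
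* Akbas and Sra [AS2] show that symmetric matrices with $\|\sum A_i^2\|\le\sigma^2$ and $|A_i|\le\nu$ have a signed sum of norm $O(\sigma+\nu)$. Their rounding theorem gives error $O(\sqrt{\varepsilon(1+\tau)})$ under (1).

### New results

In the following statements, $c$, $C$ and $C_0$ are positive absolute constants.

**Theorem 1.** *Assume (1), and let $t_i\in[0,1]$.*

*(a) There is a set $J$ with*
$$\operatorname{err}(J)\le C\min\big\{1,\sqrt{\varepsilon\log(2+\tau)}\big\}.$$
*Here the trace hypothesis can be weakened to $\operatorname{tr}T_i^2\le\varepsilon\tau$.*

*(b) For all $0<\varepsilon\le\min\{1,\tau\}$ there is a finite family satisfying (1) such that, with $t_i\equiv\frac12$, every $J$ has*
$$\operatorname{err}(J)\ge c\min\big\{1,\sqrt{\varepsilon\log(2+\tau)}\big\}.$$

*(c) There is a set $J$ with $\operatorname{err}(J)\le\sqrt{2\tau}$.*

Part (a) replaces the factor $1+\tau$ of Akbas and Sra by $\log(2+\tau)$. Without a rank bound, the earlier results give error $o(1)$ only for $\tau=o(1/\varepsilon)$. Parts (a) and (b) show that the exact range is $\tau\le e^{o(1/\varepsilon)}$.

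In rank $r$ one can take $\tau=r\varepsilon$, so Kathuria's $\log(2r)$ improves to $\log(2+r\varepsilon)$. Part (c) improves the constants $2$ and $1.69$ above, and also the rank-one constant $\frac32$.

Part (a) comes from two results that require no positivity.

**Theorem 2.** *Let $A_1,\dots,A_n$ be Hermitian matrices with $\|\sum A_i^2\|\le\sigma^2$ and $|A_i|\le\nu$. For every $p\ge1$ there are signs $\theta_i\in\{\pm1\}$ with*
$$\Big\|\sum_i\theta_iA_i\Big\|\le C_0\big(\sigma\sqrt p+\nu e^{-p}\big).$$
*In particular, some signed sum has norm at most $C\sigma\sqrt{\log(2+\nu^2/\sigma^2)}$. This order is optimal for all $\sigma,\nu>0$.*

For $n$ contractions of rank at most $r$, this gives $O(\sqrt{n\log(2+r/n)})$. That is the Matrix Spencer bound [AS1, K1] with the dimension replaced by the rank.

**Theorem 3.** *Let $X_1,\dots,X_n$ be independent, finitely valued Hermitian random matrices with $\|\sum\mathbb EX_i^2\|\le\sigma^2$, $\|X_i\|\le L$ and $|X_i|\le\nu$. For every $p\ge1$, with positive probability,*
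$$\Big\|\sum_i(X_i-\mathbb EX_i)\Big\|\le C\big(\sigma\sqrt p+Lp+\nu e^{-p}\big).$$

These are existence results. The absolute constants are large and have not been optimized; the proof gives $C_0=32500$.

### Method and credit

We obtain signs from a nearly translation-invariant measure. This principle is due to Guo, Fang and Lu [GFL], and we use it in the form given by Karingula and Lovett [KL].

Akbas and Sra [AS1, AS2] build such a measure by tilting a Gaussian with a spectral barrier. They bound its Fisher information through a matrix-weighted Poincaré inequality; see also [BK, CE]. Lemmas 6 and 7 adapt their estimates to a barrier that is almost flat away from the spectral edge.

The main new step is in Section 4. By duality, it suffices to bound a weighted average of the coordinate Fisher informations. For each choice of weights, we split the matrices into a block-tridiagonal part and a long-range part. Lemma 8 shows that each part rarely reaches the spectral edge, for a different reason in each case.

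Theorem 1(c) is proved independently in Section 6, by sharpening the barrier step in [B].

## 2. From measures to signs

Let $P$ be a compactly supported probability measure on a finite-dimensional real vector space $E$. Write $P^u$ for its translate by $u$, and put $\Delta(P,u)=\sup_S|P(S)-P^u(S)|$. The next lemma and its proof follow [KL], where the measures are finitely supported.

**Lemma 4.** *If $P$ has mean $m$ and $\Delta(P,6v_i)\le\frac13$ for $i=1,\dots,n$, then there are signs with $m+\sum\theta_iv_i\in\operatorname{conv}\operatorname{supp}P$.*

*Proof.* We use induction on $n$, for all $E$ simultaneously. The case $n=0$ is clear. Put $v=3v_n$, and define a probability measure on $E\times\mathbb R$ by
$$P'=\tfrac12(P^v\vee P^{-v})\otimes\delta_0+\tfrac12(P^v\wedge P^{-v})\otimes\delta_1,$$
where $\vee$ and $\wedge$ are the maximum and minimum of measures. Its mean is $(m,\beta)$, where $\beta=\frac12(1-\Delta(P,2v))\ge\frac13$. The scalar inequality
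$$|a\vee b-a'\vee b'|+|a\wedge b-a'\wedge b'|\le|a-a'|+|b-b'|,$$
applied to densities, gives $\Delta(P',(u,0))\le\Delta(P,u)$.

By induction there is a point $z=m+\sum_{i<n}\theta_iv_i$ such that $(z,\beta)$ is a convex combination of points $(x_k,b_k)\in\operatorname{supp}P'$. If $b_k=0$, at least one of $x_k\pm v$ lies in $\operatorname{supp}P$. If $b_k=1$, both do. Points of the second kind have total weight $\beta$. Therefore
$$z+[\alpha-\beta,\alpha+\beta]\,v\subset\operatorname{conv}\operatorname{supp}P$$
for some $\alpha$ with $|\alpha|\le1-\beta\le\frac23$. This interval contains $\frac13$ or $-\frac13$, which determines $\theta_n$. ∎

Sections 3 and 4 prove the following statement.

**Proposition 5.** *Let $p\ge1$, and let $A_1,\dots,A_n$ be real symmetric matrices with $\|\sum A_i^2\|^{1/2}\le1/(500\sqrt p)$ and $|A_i|\le e^p$. For every probability vector $w\in\mathbb R^n$ there is an even $C^1$ probability density $h$, supported in $\{x\in\mathbb R^n:\|\sum x_iA_i\|\le5\}$, with*
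$$\sum_iw_i\int|\partial_ih|\le\sqrt2.$$

*Proof of the upper bounds in Theorem 2.* First assume the hypotheses of Proposition 5, and put $v_i=A_i/13$. Let $P_w$ be the law of $\sum x_iA_i$ under the density associated with $w$. Since $\Delta(P_w,tA_i)\le\frac t2\int|\partial_ih|$ for $t>0$, we have
$$\sum_iw_i\Delta(P_w,6v_i)\le\frac{3\sqrt2}{13}<\frac13. \tag{2}$$

Let $\mathcal C$ be the convex hull of the vectors $(\Delta(P_w,6v_i))_{i\le n}$ as $w$ varies. If $\mathcal C$ missed $(-\infty,\frac13)^n$, separation would give a probability vector $w$ with $\langle w,y\rangle\ge\frac13$ for all $y\in\mathcal C$. This contradicts (2).

Since $\Delta(\cdot,u)$ is convex, some finite mixture $P$ of the $P_w$ therefore has $\Delta(P,6v_i)<\frac13$ for every $i$. It has mean zero and is supported in the operator-norm ball of radius $5$. Lemma 4 gives $\|\sum\theta_iA_i\|\le65$.

In general, replace each Hermitian matrix $S+\mathrm iT$ by the real symmetric matrix $\begin{pmatrix}S&-T\\T&S\end{pmatrix}$. This preserves products and operator norms, and multiplies Hilbert–Schmidt norms by $\sqrt2$. Dividing by $\max\{500\sigma\sqrt p,\sqrt2\nu e^{-p}\}$ reduces to the case just treated. For the second bound, take $p=\log(e+\nu/\sigma)$. ∎

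**Remark.** The result of [AS2] allows diagonal parts to be omitted from $\sigma$. The same is possible here. Let $Q$ have density $\prod_j\cos^2(\pi y_j/2)$ on $[-1,1]^N$. Its Fisher information matrix is $\pi^2I$, so $\Delta(Q,u)\le\pi|u|/2$. Given vectors with $|u_i|\le1$, run the proof with $P_w\otimes Q$ and $v_i=(A_i/13,u_i/2000)$. The bound in (2) grows by $3\pi/2000$ and stays below $\frac13$. So the signs in Theorem 2 can also be required to satisfy $\|\sum\theta_iu_i\|_\infty\le2000$.

## 3. A barrier measure

### 3.1 Construction

Fix $0<s\le1/100$ and $0<\delta\le1$, and put $K=32/\delta$. A *pencil* is a map $Y(x)=\sum_{i=1}^nx_iB_i$, where the $B_i$ are real symmetric and $\sum B_i^2\le s^2I$. Let $\mathcal Y$ be a finite list of pencils, of any sizes, consisting of pairs $\pm Y$. Put
$$\Omega=\{x:\|Y(x)\|<1\text{ for all }Y\in\mathcal Y\}.$$

Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,2]$ and equals $1$ on $[3,\infty)$. Define
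$$\psi(g)=\delta g+K\int_0^g\chi,\qquad f(y)=\int_0^y\psi\Big(\frac1{1-t}\Big)dt,\qquad V(x)=\frac{|x|^2}2+\sum_{Y\in\mathcal Y}\operatorname{tr}f(Y(x)).$$
In Sections 3 and 4, $\mathbb E$ refers to the even probability density $h\propto e^{-V}1_\Omega$.

Fix one pencil $Y=\sum x_iB_i$ in $\mathcal Y$, of size $D$. Let $\lambda_a$ be its eigenvalues at $x\in\Omega$, and set
$$G=(I-Y)^{-1},\qquad g_a=(1-\lambda_a)^{-1}>\tfrac12.$$
In an eigenbasis of $Y(x)$, the divided-difference formula for the derivative of a matrix function gives
$$H_{ij}:=\partial_i\partial_j\operatorname{tr}f(Y)=\sum_{a,b}k_{ab}\,g_ag_b\,(B_i)_{ab}(B_j)_{ab}. \tag{3}$$
Here $k_{ab}$ is the average of $\psi'=\delta+K\chi$ between $g_a$ and $g_b$. Thus
$$\delta\le k_{ab}\le\delta+K(1_{g_a>2}+1_{g_b>2}),\qquad k_{ab}\ge K/2\ \text{ if }\max(g_a,g_b)\ge6. \tag{4}$$
In particular, every term $\operatorname{tr}f(Y)$ is convex, and $\nabla^2V\ge I+H$.

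On $(-1,1)$, the function $f(y)+(K+\delta)\log(1-y)$ is bounded. Hence
$$e^{-V(x)}\le C'e^{-|x|^2/2}\prod_{Y\in\mathcal Y}\|(I-Y(x))^{-1}\|^{-32}, \tag{5}$$
where $C'$ depends only on $\delta$ and the sizes of the pencils. Both $|\nabla V|^2$ and $\|\nabla^2V\|$ grow at most quadratically in $|x|$ and these resolvent norms. So $h$ is $C^2$ on $\mathbb R^n$, with integrable derivatives of order at most two. From $\int\partial_i^2h=0$ we get
$$\mathbb E(\partial_iV)^2=\mathbb E\,\partial_i^2V. \tag{6}$$

We use two known inequalities.

* Hargé [H]: if a centered probability measure has a log-concave density with respect to the standard Gaussian measure $\gamma$, then its integral of any convex function is at most the integral against $\gamma$.
* The Gaussian matrix bound [T]: $\int\operatorname{tr}e^{\alpha Y}d\gamma\le\operatorname{tr}\exp(\frac{\alpha^2}2\sum B_i^2)$.

Apply Hargé's inequality to $|Y(x)v|^2$, and to $\operatorname{tr}e^{\alpha Y(x)}$ with $\alpha=1/(4s^2)$. This gives
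$$\mathbb EY^2\le s^2I,\qquad N:=\mathbb E\,\#\{a:\lambda_a>\tfrac14\}\le De^{-1/(32s^2)}. \tag{7}$$

### 3.2 A weighted Poincaré inequality

Let $W=G\otimes G$, acting on real $D\times D$ matrices by $Z\mapsto GZG$. For a matrix-valued function $F$, not necessarily symmetric, put
$$\|F\|_W^2=\mathbb E\langle F,WF\rangle=\mathbb E|G^{1/2}FG^{1/2}|^2,\qquad \|\nabla F\|_W^2=\sum_i\|\partial_iF\|_W^2.$$

**Lemma 6.** *For every bounded smooth $F:\Omega\to\mathbb R^{D\times D}$ there is a constant matrix $m$ with $\|F-m\|_W^2\le2\|\nabla F\|_W^2$.*

*Proof.* **Step 1: a pointwise inequality.** Put $\tilde B_i=G^{1/2}B_iG^{1/2}$ and $V_{ij}=\partial_i\partial_jV$. We claim that for all $z_1,\dots,z_n\in\mathbb R^D$,
$$\sum_{i,j}\langle z_i,\tilde B_j\tilde B_iz_j\rangle\le\frac14\sum_{i,j}V_{ij}\langle z_i,z_j\rangle. \tag{8}$$
In an eigenbasis of $Y$, set $T_{abc}=\sum_i(\tilde B_i)_{ab}(z_i)_c$. The left side of (8) equals $\sum_{a,b,c}T_{abc}T_{cba}$. By (3),
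$$\sum_{i,j}H_{ij}\langle z_i,z_j\rangle=\sum_{a,b,c}k_{ab}T_{abc}^2.$$

If $\max(g_a,g_b,g_c)\ge6$, then (4) gives $k_{ab}k_{cb}\ge\delta K/2=16$. Hence
$$|T_{abc}T_{cba}|\le\tfrac18\big(k_{ab}T_{abc}^2+k_{cb}T_{cba}^2\big).$$
These triples contribute at most $\frac14\sum H_{ij}\langle z_i,z_j\rangle$.

Let $P$ project onto the eigenvectors with $g_a<6$. The remaining triples contribute
$$\sum_{i,j}\langle P\tilde B_jPz_i,P\tilde B_iPz_j\rangle\le\sum_{i,j}|P\tilde B_jPz_i|^2\le36s^2\sum_i|z_i|^2\le\frac14\sum_i|z_i|^2.$$
Since $\nabla^2V\ge I+H$, this proves (8).

**Step 2: curvature of the weight.** Let $\omega=e^{-V}W$. Since $\partial_jG=GB_jG$,
$$\Gamma_j:=\omega^{-1}\partial_j\omega=-(\partial_jV)I+B_jG\otimes I+I\otimes B_jG.$$
For matrices $u_1,\dots,u_n$, write $z_i=\omega^{1/2}u_i$. Then
$$-\sum_{i,j}\langle u_i,\omega(\partial_i\Gamma_j)u_j\rangle=\sum_{i,j}V_{ij}\langle z_i,z_j\rangle-\sum_{i,j}\big\langle z_i,(\tilde B_j\tilde B_i\otimes I+I\otimes\tilde B_j\tilde B_i)z_j\big\rangle.$$
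Apply (8) to the columns of the $z_i$, and then to their rows. Using $\nabla^2V\ge I$, we obtain
$$-\sum_{i,j}\langle u_i,\omega(\partial_i\Gamma_j)u_j\rangle\ge\frac12\sum_i\langle u_i,\omega u_i\rangle. \tag{9}$$

**Step 3: the Bochner argument.** For $R>0$, the set $\Omega_R=\{V<R\}$ is a bounded smooth convex domain with closure in $\Omega$. Consider the form $\sum_j\int_{\Omega_R}\langle\partial_ju,\omega\partial_ju\rangle$ in $L^2(\Omega_R,\omega)$, with domain $H^1$. It has discrete spectrum, and its kernel consists of the constants.

An eigenfunction $u$ for its first positive eigenvalue $\lambda$ solves
$$\mathcal Lu:=-\sum_j(\partial_j^2u+\Gamma_j\partial_ju)=\lambda u,\qquad \partial_{\mathbf n}u=0\text{ on }\partial\Omega_R,$$
where $\mathbf n$ is the outward normal. Regularity for the scalar Neumann Laplacian, applied repeatedly to each entry, shows that $u$ is smooth up to the boundary.

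Put $u_i=\partial_iu$. Differentiation gives $\lambda u_i=\mathcal Lu_i-\sum_j(\partial_i\Gamma_j)u_j$. Pair this with $\omega u_i$, sum over $i$, and integrate by parts:
$$\begin{aligned}\lambda\sum_i\int\langle u_i,\omega u_i\rangle={}&\sum_{i,j}\int\langle\partial_ju_i,\omega\partial_ju_i\rangle-\sum_i\int_{\partial\Omega_R}\langle u_i,\omega\partial_{\mathbf n}u_i\rangle\\&-\sum_{i,j}\int\langle u_i,\omega(\partial_i\Gamma_j)u_j\rangle.\end{aligned}$$

At a boundary point, choose orthonormal coordinates consisting of $\mathbf n$ and the principal directions, with curvatures $\kappa_i\ge0$. The normal derivative of $u$ is zero. Differentiating the boundary condition tangentially gives $\partial_{\mathbf n}u_i=-\kappa_iu_i$ in each principal direction. So the boundary term, with its minus sign, is nonnegative. Now (9) gives $\lambda\ge\frac12$.

This proves the lemma on $\Omega_R$, with $m=(\int_{\Omega_R}\omega)^{-1}\int_{\Omega_R}\omega F$. Let $R\to\infty$, using (5) and the boundedness of $F$. ∎

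**Lemma 7.** *We have $\mathbb EW\le2I$. Moreover, every bounded smooth $F$ satisfies*
$$\|F\|_W\le\sqrt2\,|\mathbb EF|+6\|\nabla F\|_W. \tag{10}$$

*Proof.* Let $M=\|\mathbb EW\|$, and let $Z$ be an eigenvector of $\mathbb EW$ for $M$ with $|Z|=1$. Put $S=I-Y$ and $F=SZS$, so that $WF=Z$. For every constant $m$,
$$\begin{aligned}\|F-m\|_W^2&=\mathbb E\langle Z,SZS\rangle-2\langle m,Z\rangle+\langle m,(\mathbb EW)m\rangle\\&\ge1+\mathbb E\langle YZ,ZY\rangle-1/M\\&\ge1-s^2-1/M.\end{aligned}$$
Here we used $\mathbb EY=0$ and (7).

Next, $\partial_iF=-B_iZS-SZB_i$. Since $S$ commutes with $G$ and $\|S\|\le2$, we get $\|\nabla F\|_W^2\le16Ms^2$. Lemma 6 yields
$$1-s^2-1/M\le32Ms^2.$$
This excludes $M=2$, because $65s^2<\frac12$.

Now replace every pencil $Y$ by $tY$, for $0\le t\le1$. The same argument gives $M(t)\ne2$. The function $M(t)$ is continuous, by (5) and dominated convergence, and $M(0)=1$. Hence $M(1)<2$.

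For (10), take $m$ from Lemma 6. Since $W\ge\frac14I$, we have $|m-\mathbb EF|\le2\|F-m\|_W$. Therefore
$$\|F\|_W\le\|F-m\|_W+\sqrt2|m|\le\sqrt2|\mathbb EF|+(1+2\sqrt2)\sqrt2\,\|\nabla F\|_W,$$
and $(1+2\sqrt2)\sqrt2<6$. ∎

### 3.3 Two estimates at the spectral edge

Let $\Pi=\Pi(x)$ be the spectral projection of $Y(x)$ for $(\frac12,1)$. By (3), (4) and Lemma 7,
$$\mathbb E\,\partial_i^2\operatorname{tr}f(Y)\le2\delta|B_i|^2+2K\|\Pi B_i\|_W^2. \tag{11}$$

**Lemma 8.** *(a) For all weights $w_i\ge0$,*
$$\sum_iw_i\|\Pi B_i\|_W^2\le5De^{-1/(64s^2)}\Big\|\sum_iw_iB_i^2\Big\|.$$

*(b) If $\|\sum_{i,j}B_jB_i^2B_j\|\le\kappa^2$, then $\|\Pi Z\|_W\le410\kappa|Z|$ for every constant matrix $Z$.*

*Proof.* (a) Choose a smooth $5$-Lipschitz function $\phi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Put $F=\phi(Y)$ and
$$\mathcal J=\|F\|_W^2=\mathbb E\sum_ag_a^2\phi(\lambda_a)^2<\infty.$$
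We have $|\mathbb EF|^2\le N$. The divided differences of $\phi$ satisfy
$$g_ag_b\,\phi[\lambda_a,\lambda_b]^2\le25\big(g_a^21_{\lambda_a>1/4}+g_b^21_{\lambda_b>1/4}\big).$$
Since $(\partial_iF)_{ab}=\phi[\lambda_a,\lambda_b](B_i)_{ab}$ and $\sum_{i,b}(B_i)_{ab}^2\le s^2$, it follows that
$$\|\nabla F\|_W^2\le50s^2\,\mathbb E\sum_ag_a^21_{\lambda_a>1/4}\le50s^2(\mathcal J+4N).$$
Squaring (10) gives $\mathcal J\le4N+3600s^2(\mathcal J+4N)$. As $3600s^2\le0.36$, we get $\mathcal J\le9N$.

Thus $\mathbb E\operatorname{tr}(\Pi G^2)\le9N$. Also $\mathbb E\operatorname{tr}G^2=\|I\|_W^2\le2D$. With $\Sigma=\sum w_iB_i^2$, Cauchy–Schwarz gives
$$\begin{aligned}\sum_iw_i\|\Pi B_i\|_W^2&=\sum_iw_i\,\mathbb E\langle\Pi GB_i,B_iG\rangle\\&\le\big(\mathbb E\operatorname{tr}(\Pi G^2\Sigma)\big)^{1/2}\big(\mathbb E\operatorname{tr}(G^2\Sigma)\big)^{1/2}\le\|\Sigma\|\sqrt{18ND}.\end{aligned}$$
Now use (7).

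(b) Let $\Lambda=\sup_{|Z|=1}\|\Pi Z\|_W$, which is at most $\sqrt2$. Fix $Z$ with $|Z|=1$, and put $F=(Y^2-\mathbb EY^2)Z$. Both $F$ and $\partial_iF=(B_iY+YB_i)Z$ have mean zero. Applying (10) twice, and then $\mathbb EW\le2I$, gives
$$\|F\|_W\le36\Big(\sum_{i,j}\|(B_iB_j+B_jB_i)Z\|_W^2\Big)^{1/2}\le72\sqrt2\,\kappa\le102\kappa.$$
The matrices $\Pi,Y,G$ commute, and $Y^2\ge\frac14$ on the range of $\Pi$. Hence, by (7),
$$\|\Pi Z\|_W\le4\|\Pi Y^2Z\|_W\le4\|F\|_W+4\|\Pi(\mathbb EY^2)Z\|_W\le408\kappa+4s^2\Lambda.$$
Taking the supremum over $Z$ gives $\Lambda\le410\kappa$. ∎

## 4. Proof of Proposition 5

Let the $A_i$ have size $d$, and set
$$\sigma=\frac1{500\sqrt p},\qquad s=5\sigma,\qquad \nu=e^p,\qquad \delta=e^{-5p},\qquad q=e^{-10p}.$$

**Levels adapted to $w$.** The map $\mathcal S(Z)=\sum A_iZA_i$ is positive, and $\operatorname{tr}\mathcal S(Z)\le\sigma^2\operatorname{tr}Z$ for $Z\ge0$. Define
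$$\rho_0=\sum_iw_iA_i^2+\frac{\nu^2}dI,\qquad \rho=\sum_{k\ge0}(2\sigma^2)^{-k}\mathcal S^k(\rho_0).$$
Then $\rho$ is positive definite, and
$$\sum_iw_iA_i^2\le\rho,\qquad \operatorname{tr}\rho\le4\nu^2,\qquad \mathcal S(\rho)\le2\sigma^2\rho. \tag{12}$$
For $a\in\mathbb Z$, let $P_a$ be the spectral projection of $\rho$ for $(q^{a+1},q^a]$. Only finitely many are nonzero. Put
$$Q_a=P_a+P_{a+1},\qquad A_i^{(k)}=\sum_aP_aA_iP_{a+k},\qquad U_i=\sum_{k\ge2}A_i^{(k)}.$$
Then
$$A_i=A_i^{(-1)}+A_i^{(0)}+A_i^{(1)}+U_i+U_i^{\mathsf T}. \tag{13}$$

**The long-range part.** On tuples of matrices, use the norm $\|(Z_i)\|_{\rm col}=\|\sum Z_i^{\mathsf T}Z_i\|^{1/2}$. Orthogonality of the $P_a$ gives
$$\|(A_i^{(k)})\|_{\rm col}^2=\max_a\|P_{a+k}\,\mathcal S(P_a)\,P_{a+k}\|.$$
This is at most $\sigma^2$, because $P_a\le I$. It is also at most $2\sigma^2q^{k-1}$, by (12) and $P_a\le q^{-a-1}\rho$. Summing over $k\ge2$, and then using (13), we obtain
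$$\|(U_i)\|_{\rm col}\le2\sigma\sqrt q\le s\sqrt q,\qquad \|(U_i^{\mathsf T})\|_{\rm col}\le4\sigma+2\sigma\sqrt q\le s.$$
Hence the matrices $E_i=\begin{pmatrix}0&U_i\\U_i^{\mathsf T}&0\end{pmatrix}$ satisfy
$$\sum_iE_i^2\le\begin{pmatrix}s^2I&0\\0&qs^2I\end{pmatrix}.$$
Conjugating by $E_j$ and summing gives
$$\sum_{i,j}E_jE_i^2E_j\le\begin{pmatrix}qs^2\sum_jU_jU_j^{\mathsf T}&0\\0&s^2\sum_jU_j^{\mathsf T}U_j\end{pmatrix}\le qs^4I. \tag{14}$$

**The measure and its support.** Write $X=\sum x_iA_i$. Let $\mathcal Y$ consist of $\pm\sum x_iE_i$, together with $\pm Q_aXQ_a$ acting on the range of $Q_a$, for each nonzero $Q_a$. All of these are pencils. Let $h$ be the resulting density from Section 3.

The block-tridiagonal part of $X$ equals
$$\sum_{a\text{ even}}Q_aXQ_a+\sum_{a\text{ odd}}Q_aXQ_a-\sum_aP_aXP_a.$$
Each of the three sums is block diagonal and has norm at most $1$ on $\Omega$. Also $\|\sum x_iU_i\|\le1$ on $\Omega$. By (13), $\|X\|\le5$ on the support of $h$.

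**Fisher information.** We sum (11) over $\mathcal Y$ and average with the weights $w_i$. Orthogonality of the blocks gives
$$\sum_a|Q_aA_iQ_a|^2+|E_i|^2=|A_i|^2+|A_i^{(0)}|^2\le2\nu^2.$$
So the first terms in (11) contribute at most $8\delta\nu^2$.

For the pencils $\pm Q_aXQ_a$ we use Lemma 8(a). By (12), $\|\sum_iw_i(Q_aA_iQ_a)^2\|\le q^a$. Their size $D_a=\operatorname{tr}Q_a$ satisfies $q^{a+2}D_a\le\operatorname{tr}(\rho Q_a)$. Thus
$$\sum_aD_aq^a\le2q^{-2}\operatorname{tr}\rho\le8\nu^2q^{-2}.$$

For the pencils $\pm\sum x_iE_i$ we use Lemma 8(b), with (14) and $|E_i|\le\nu$. Altogether,
$$\begin{aligned}\sum_iw_i\,\mathbb E\,\partial_i^2V&\le1+8\delta\nu^2+4K\nu^2\Big(40q^{-2}e^{-1/(64s^2)}+410^2qs^4\Big)\\&\le1+8e^{-3p}+128e^{7p}\big(40e^{20p-156p}+0.002\,e^{-10p}\big)<2.\end{aligned}$$
Finally, $\int|\partial_ih|=\mathbb E|\partial_iV|$. By Cauchy–Schwarz and (6), $\sum_iw_i\int|\partial_ih|\le\sqrt2$. ∎

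## 5. Rounding and sharpness

### Proof of Theorem 3

We use the dyadic rounding of Lovász, Spencer and Vesztergombi [LSV], while also controlling the second moment.

Let $X_i$ take values $M_{ij}$ with probabilities $\pi_{ij}>0$. We may take $L>0$ and $\sigma^2=\|\sum\pi_{ij}M_{ij}^2\|$. There are finitely many outcomes, so by continuity we may assume $\pi_{ij}\in2^{-\ell}\mathbb Z$ for some $\ell$. Put $\hat M_{ij}=M_{ij}\oplus L^{-1}M_{ij}^2$. Then
$$\hat M_{ij}^2\le M_{ij}^2\oplus M_{ij}^2,\qquad |\hat M_{ij}|\le\sqrt2\nu.$$

We construct arrays $\pi^\ell=\pi,\pi^{\ell-1},\dots,\pi^0$ whose rows are probability vectors, with the entries of $\pi^k$ in $2^{-k}\mathbb Z$. Write $v_k=\|\sum\pi^k_{ij}M_{ij}^2\|$.

For $k\ge1$, each row of $\pi^k$ has an even number of entries that are odd multiples of $2^{-k}$. Pair them within the row. To a pair $(j,j')$ in row $i$, associate the matrix $2^{-k}(\hat M_{ij}-\hat M_{ij'})$.

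These matrices have Hilbert–Schmidt norm at most $3\cdot2^{-k}\nu$. The sum of their squares has norm at most $2^{1-k}v_k$, because $(A-B)^2\le2A^2+2B^2$ and every paired entry is at least $2^{-k}$. Apply Theorem 2, and move mass $2^{-k}$ within each pair according to its sign. This produces $\pi^{k-1}$, with
$$e_k:=\Big\|\sum_{i,j}(\pi^{k-1}_{ij}-\pi^k_{ij})\hat M_{ij}\Big\|\le C_0\big(\sqrt{2^{1-k}pv_k}+3\cdot2^{-k}\nu e^{-p}\big).$$

Let $\mathcal E=\sum_ke_k$. The second block of $\hat M_{ij}$ shows that $v_k\le\sigma^2+L\mathcal E$ for every $k$. Summing over $k$ gives
$$\mathcal E\le4C_0\big(\sigma\sqrt p+\sqrt{pL\mathcal E}+\nu e^{-p}\big).$$
Hence $\mathcal E\le8C_0(\sigma\sqrt p+\nu e^{-p})+16C_0^2Lp$. The array $\pi^0$ selects one value of each $X_i$, and the first block bounds its error by $\mathcal E$. ∎

### Reduction of Theorem 1(a) and (c) to matrices

Suppose that a bound $b$ holds for finite families of matrices. Index the operators by $\mathbb N$, adding zeros if necessary. Choose finite-rank projections $R_n$ increasing strongly to $I$. The compressions $R_nT_iR_n$, $i\le n$, satisfy the same hypotheses, so they admit a rounding $\xi^{(n)}\in\{0,1\}^n$ with error at most $b$.

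Pass to a subsequence converging coordinatewise to $\xi\in\{0,1\}^{\mathbb N}$. Let $v$ lie in the range of some $R_m$. Since $\sum_i\langle T_iv,v\rangle\le|v|^2$, dominated convergence gives
$$\Big|\sum_i(\xi_i-t_i)\langle T_iv,v\rangle\Big|\le b|v|^2.$$
Such vectors are dense, so $J=\{i:\xi_i=1\}$ has error at most $b$.

### Proof of Theorem 1(a)

Every $J$ has error at most $1$. Put $p=\log(e+\tau)$. If $\varepsilon p>1$, there is nothing more to prove.

Otherwise, apply Theorem 3 to $X_i=\xi_iT_i$, where the $\xi_i$ are independent Bernoulli variables with means $t_i$. We may take $\sigma^2=L=\varepsilon$ and $\nu^2=\varepsilon\tau$. Each of $\sigma\sqrt p$, $Lp$ and $\nu e^{-p}$ is then at most $\sqrt{\varepsilon p}$. ∎

### Proof of Theorem 1(b)

We use two standard constructions. For $t_i\equiv\frac12$, the error is $\frac12\|\sum\theta_iT_i\|$ for the signs associated with $J$.

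*Case $\tau<11$.* Let $n=\lceil2/\varepsilon\rceil$, let $e_0,\dots,e_n$ be orthonormal, and put
$$T_i=\frac{(e_0+e_i)(e_0+e_i)^{\mathsf T}}{n+1},\qquad 1\le i\le n.$$
The Gram matrix of the vectors $e_0+e_i$ has norm $n+1$, and $\operatorname{tr}T_i\le\varepsilon$. So (1) holds. For every choice of signs,
$$\Big|\sum_i\theta_iT_ie_0\Big|\ge\frac{\sqrt n}{n+1}\ge c\sqrt\varepsilon.$$

*Case $\tau\ge11$.* Put $n=\lceil1/\varepsilon\rceil$, $k=\min\{n,\lfloor\log_{11}\tau\rfloor\}$ and $d=11^kn$. Choose independent uniform subsets $S_1,\dots,S_d$ of $\{1,\dots,n\}$. The matrices $T_i=\frac1n\operatorname{diag}(1_{i\in S_j})_{j\le d}$ satisfy (1).

Let $R$ be a sum of $n$ independent uniform signs. Split it into $k$ blocks, each of length at least $n/(2k)$. By Paley–Zygmund and symmetry, a block of length $m$ has sum at least $\sqrt m/2$ with probability at least $3/32>1/11$. Thus
$$\mathbb P(R\ge u)\ge11^{-k},\qquad\text{where } u=\sqrt{kn/8}.$$

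For fixed signs $\theta$, the sum $\sum_{i\in S_j}\theta_i$ is distributed as $\frac12\sum_i\theta_i+\frac12R$. By symmetry of $R$, its absolute value is at least $u/2$ with probability at least $11^{-k}$. The probability that this fails for every $j$ is at most $e^{-n}$.

Since $2^ne^{-n}<1$, some choice of sets has $\|\sum\theta_iT_i\|\ge u/(2n)=\sqrt{k/(32n)}$ for all $\theta$. Finally, $k/n\ge c\min\{1,\varepsilon\log(2+\tau)\}$. ∎

These examples satisfy $\|\sum T_i^2\|\le\varepsilon$ and $|T_i|^2\le\varepsilon\tau$. Taking $\tau=\nu^2/\sigma^2$ and $\varepsilon$ sufficiently small, and multiplying by $\sigma/\sqrt\varepsilon$, proves the optimality assertion in Theorem 2.

## 6. The bound $\sqrt{2\tau}$

We use Bownik's reduction [B, Theorems 2.13 and 2.15, Lemmas 2.24 and 3.2].

> Let $A_i$ be positive semidefinite matrices, and let $\zeta_i$ be independent, centered, finitely valued real random variables. Put $B_i=(\operatorname{Var}\zeta_i)^{1/2}A_i$ and
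> $$Q(x,z,w)=\det\Big(xI+\sum_i z_iB_i\Big)\det\Big(xI+\sum_i w_iB_i\Big).$$
> The polynomial $\mu_2(x)=\prod_i(1-\partial_{z_i}\partial_{w_i})Q\big|_{z=w=0}$ is real-rooted. For some outcome, $\|\sum\zeta_iA_i\|$ is at most its largest root.

A real polynomial $F$ is *real stable* if it has no zero with all coordinates in the open upper half-plane. A real point $y$ is *above its roots* if $F(y')>0$ whenever $y'\ge y$ coordinatewise. Write $\Phi_F^k=\partial_kF/F$. We need the following standard facts; see [MSS, §5] and [B, §2].

1. The polynomial $Q$ is real stable. The operators $1-\partial_z\partial_w$ and $1+t\partial_z$, for real $t$, preserve real stability.
2. Above the roots of a real stable $F$, each $\Phi_F^k$ is nonnegative, and is nonincreasing and convex in each coordinate. It is also convex in the direction $e_z+e_w$, since $F(y+t(e_z+e_w))$ is real stable in $(y,t)$.
3. If $F$ is real stable, then $\partial_k\Phi_F^z\le0$ at every real point where $F\ne0$. This follows because $\operatorname{Im}\Phi_F^z\le0$ when all coordinates lie in the upper half-plane.

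**Lemma 9.** *Let $F$ be real stable, and let $z,w$ be two of its variables. Suppose that $y$ is above its roots and $\Phi_F^z(y),\Phi_F^w(y)\le\eta\le\frac12$. Put $\tilde F=(1-\partial_z\partial_w)F$ and $y'=y+2\eta(e_z+e_w)$. Then $y'$ is above the roots of $\tilde F$, and $\Phi_{\tilde F}^k(y')\le\Phi_F^k(y)$ for every $k$.*

*Proof.* On the orthant above $y$, put
$$a=\Phi_F^z,\qquad b=\Phi_F^w,\qquad c=\partial_z\partial_wF/F.$$
By Fact 2, $0\le a,b\le\eta$ and $ab-c=-\partial_wa\ge0$. Thus $\tilde F=F(1-c)>0$ on this orthant, which proves the first claim.

For $t\ge0$, the point $y$ is above the roots of $(1+t\partial_z)F=F(1+ta)$. Fact 2 for this polynomial gives $b+tc\ge0$ for all $t\ge0$. Hence $c\ge0$, and $r:=\sqrt{ab-c}$ lies in $[0,\eta]$.

Write $\dot a=-\partial_ka$, and similarly $\dot b$ and $\dot c$. Then $\dot a,\dot b\ge0$. Fact 3, applied to $(1+t\partial_w)F$, gives $\partial_k\frac{a+tc}{1+tb}\le0$ whenever $1+tb\neq0$. Therefore
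$$\dot a+t(\dot c+b\dot a-a\dot b)+t^2(b\dot c-c\dot b)\ge0\qquad\text{for all }t\in\mathbb R.$$
The discriminant is nonpositive. After rearrangement, this says
$$(\dot c-b\dot a-a\dot b)^2\le4r^2\dot a\dot b.$$
It follows that $\dot c\le(\eta+r)(\dot a+\dot b)$.

Since $r\le\eta\le\frac12$, we have $2\eta(\eta^2-r^2)\le\eta-r$. Hence
$$\eta+r\le2\eta(1-\eta^2+r^2)\le2\eta(1-c).$$
Also $\dot a+\dot b=-(\partial_z+\partial_w)\Phi_F^k$. Evaluating at $y'$ and using convexity, we conclude that
$$\Phi_{\tilde F}^k(y')=\Phi_F^k(y')+\frac{\dot c}{1-c}\le\Phi_F^k(y')-2\eta(\partial_z+\partial_w)\Phi_F^k(y')\le\Phi_F^k(y).\qquad∎$$

**Corollary 10.** *Let $u>0$. If $\sum_i\operatorname{tr}(B_i)B_i\le I$ and $\operatorname{tr}B_i\le u/2$ for all $i$, then the largest root of $\mu_2$ is at most $u+2/u$.*

*Proof.* Put $\eta_i=\operatorname{tr}(B_i)/u\le\frac12$. Start at $x=u+2/u$ and $z_i=w_i=-2\eta_i$. Both matrices in the definition of $Q$ are then at least $uI$. So this point is above the roots of $Q$, and Jacobi's formula gives $\Phi_Q^{z_i},\Phi_Q^{w_i}\le\eta_i$.

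Apply Lemma 9 to each pair $(z_i,w_i)$ in turn. At the end, $(u+2/u,0,0)$ is above the roots of $\prod_i(1-\partial_{z_i}\partial_{w_i})Q$. ∎

*Proof of Theorem 1(c).* By Section 5, it suffices to treat finite families of matrices. If $\tau\ge\frac12$, the bound is trivial.

Otherwise, take $A_i=2T_i/\sqrt\tau$ and $\zeta_i=\xi_i-t_i$, with independent Bernoulli variables $\xi_i$ of means $t_i$. Then $B_i\le T_i/\sqrt\tau$, so
$$\operatorname{tr}B_i\le\sqrt\tau\le1/\sqrt2,\qquad \sum_i\operatorname{tr}(B_i)B_i\le I.$$
Corollary 10 with $u=\sqrt2$ gives an outcome with $\|\sum\zeta_iA_i\|\le2\sqrt2$. Equivalently, $\|\sum(\xi_i-t_i)T_i\|\le\sqrt{2\tau}$. ∎

Taking $u=2$ in Corollary 10 also lowers the constant in [B, Theorem 1.2] from $4$ to $3$.

## References

[AS1] E. Akbas and S. Sra, *A proof of the Matrix Spencer conjecture*, arXiv:2608.28816.

[AS2] E. Akbas and S. Sra, *Boolean small-ball inequalities for discrepancy theory*, arXiv:2609.20785.

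[AW] C. Akemann and N. Weaver, *A Lyapunov-type theorem from Kadison–Singer*, Bull. Lond. Math. Soc. 46 (2014).

[B] M. Bownik, *On Akemann–Weaver conjecture*, arXiv preprint, March 2023.

[BK] N. Bansal and Y. Kook, *A simpler proof of the Matrix Spencer theorem*, arXiv:2609.16100.

[CE] D. Cordero-Erausquin, *On matrix-valued log-concavity and related Prékopa and Brascamp–Lieb inequalities*, Adv. Math. 351 (2019).

[GFL] S. Guo, E. X. Fang and J. Lu, *Vector balancing via directional total variation*, arXiv:2609.11189.

[H] G. Hargé, *A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces*, Probab. Theory Related Fields 130 (2004).

[JSS] A. Jadbabaie, A. Saberi and S. Sra, *Kadison–Singer partitions and Bilu–Linial graph signings in polynomial time*, arXiv:2609.23855.

[K1] T. Kathuria, *A walk from free probability to matrix discrepancy I: Matrix Spencer*, arXiv:2609.18914.

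[K2] T. Kathuria, *A walk from free probability to matrix discrepancy III: Higher rank Kadison–Singer and spectrally thin trees*, arXiv:2609.21279.

[KL] S. R. Karingula and S. Lovett, *An elementary proof of the Komlós conjecture*, arXiv:2609.20979.

[KLS] R. Kyng, K. Luh and Z. Song, *Four deviations suffice for rank 1 matrices*, Adv. Math. 375 (2020).

[LSV] L. Lovász, J. Spencer and K. Vesztergombi, *Discrepancy of set-systems and matrices*, European J. Combin. 7 (1986).

[MSS] A. Marcus, D. Spielman and N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015).

[T] J. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).

[XXZ] J. Xie, Z. Xu and Z. Zhu, *Upper and lower bounds for matrix discrepancy*, J. Fourier Anal. Appl. 28 (2022).
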